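\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{sat}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cen}{\mathfrak{c}}
\newcommand{\oo}{(1+o(1))}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\proofof}[2]{\medskip\noindent{\bf Proof of #1 \ref{#2}:}}

\begin{document}

\title[Exponential integrals of Gaussian fields]{Exponential integrals of non-smooth Gaussian fields}
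\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We find the exact tail asymptotics of the integral of the exponential of a stationary Gaussian field, in every dimension and for every local index $\alpha\in(0,2]$. We do the same for the perpetuity driven by fractional Brownian motion. For the field, and for Hurst indices below $1/2$, we also determine the location and the shape of the peak that produces a large value.

\section{Introduction}

Let $\{X(t),t\in\R^d\}$ be a centered stationary Gaussian field with continuous sample paths. Suppose that its covariance function $r$ satisfies the Pickands condition
\begin{equation}\label{eq:r}
r(t)=\sigma^2-a|t|^\alpha\oo,\quad t\to0,\qquad\qquad r(t)<\sigma^2,\quad t\ne0,
\end{equation}
for some $\sigma,a>0$ and $\alpha\in(0,2]$. Let $T\subset\R^d$ be compact, with Lebesgue measure $|T|>0$ and $|\partial T|=0$. The {\it exponential integral}
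\[
\II=\int_Te^{X(t)}\,dt
\]
is the continuous counterpart of a sum of dependent log-normal risks. It is the total intensity of a log-Gaussian Cox process \cite{MSW} and the integrated variance in rough volatility models \cite{GJR}. In these applications one often has $\alpha<2$, so that $X$ is nowhere differentiable.

The exact tail of $\sup_TX$ under \eqref{eq:r} is classical for all $\alpha$; see \cite{Pit}. For $\II$, Liu \cite{Liu} treated three times differentiable fields. With the normalization $a=\sigma^2/2$ his result reads
\begin{equation}\label{eq:liu}
\pk{\II>e^u}=C|T|\,y^{d-1}e^{-y^2/2}\oo,\qquad \Bigl(\frac{2\pi}{\sigma y}\Bigr)^{d/2}e^{\sigma y}=e^u,
\end{equation}
as $u\to\infty$, with an explicit $C$. Liu and Xu \cite{LX12} added a smooth trend, and \cite{LLX} deals with a fixed level and vanishing noise. The proof of \eqref{eq:liu} rests on a Taylor expansion of the sample paths. For H\"older continuous fields, Liu and Xu \cite{LX14} work on the logarithmic scale and construct simulation algorithms. To the best of our knowledge, the exact asymptotics under \eqref{eq:r} has remained open for $\alpha<2$.

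A related question comes from ruin theory. Let $B_{2H}$ be a standard fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$, and let $c>0$. A fund with initial capital $e^u$ and cumulative log-return $ct-B_{2H}(t)$, which pays out at unit rate, is ruined precisely when the {\it perpetuity}
\[
\PP=\int_0^\infty e^{B_{2H}(t)-ct}\,dt
\]
exceeds $e^u$. For $H=1/2$, Dufresne \cite{Duf} showed that $2/\PP$ is Gamma distributed with shape $2c$, whence
\begin{equation}\label{eq:duf}
\pk{\PP>e^u}=\frac{2^{2c}}{\Gamma(2c+1)}e^{-2cu}\oo,\qquad u\to\infty .
\end{equation}
For $H\neq1/2$ we know only of estimates; see, e.g., \cite{Dung}.

This paper settles both questions. Theorem \ref{Thm1} gives the exact tail of $\II$ for all $d$ and $\alpha$, assuming nothing beyond \eqref{eq:r}. Theorem \ref{Thm2} gives the exact tail of $\PP$ for all $H\ne1/2$.

We build on the analysis of Parisian ruin by D\c{e}bicki, Hashorva and Ji \cite{DHJ}; see also \cite{DK}, and \cite{ISN} for recent extensions. Their key idea is that the Pickands method applies to a functional other than the supremum, in their case the sup-inf. Conditioning on one Gaussian variable yields a generalized Pickands constant. Joint exceedances in different blocks need no new analysis, since the functional is dominated by the supremum. The functional $\log\int e^X$ fits this scheme. Like the sup-inf, it commutes with adding a constant, it is dominated by the supremum up to a constant, and it is large only if $X$ is high on a set of some volume.

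The lemma of \cite{DHJ} cannot be used as it stands. It concerns windows of the Pickands size $u^{-2/\alpha}$, while $\II$ is produced on a window of the much larger size $u^{-1/\alpha}$. We therefore condition on an average of the field against the minimizer of a free energy. The main work is to show that this minimizer is unique and stable. The resulting constant contains a determinant, as in the Laplace method for mean-field models \cite{Bol,BB}.

The paper is organized as follows. Section 2 fixes the notation and defines the constant. The tail asymptotics are stated in Section 3, and the behaviour of the peak in Section 4. Section 5 derives these results from a local statement, Theorem \ref{ThmX}. That theorem and the properties of the free energy are proved in the Appendix.

\section{Notation}

We write $\Psi$ for the standard normal survival function. By $B_\alpha$ we denote the continuous centered Gaussian field on $\R^d$ with $B_\alpha(0)=0$ and $\Var(B_\alpha(s)-B_\alpha(t))=|s-t|^\alpha$. The positive constants $C$ (large) and $\eta$ (small) may change from line to line. Densities are identified with the measures they define, and $\KL(\nu|\nu')=\int\nu\log(\nu/\nu')$.

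For a probability density $\nu$ on $\R^d$ with a finite moment of order $\alpha$, put
\[
\En(\nu)=\iint|s-t|^\alpha\nu(ds)\nu(dt),\qquad \Ent(\nu)=\int\nu\log\nu,\qquad \Lambda(\nu)=\tfrac12\En(\nu)+\Ent(\nu).
\]
We call $\Lambda$ the {\it free energy} and denote its infimum by $\Lambda_*$.

\begin{sat}\label{Prop}
Let $d\ge1$ and $\alpha\in(0,2]$.

(i) Up to translations, $\Lambda$ has a unique minimizer $\mu$, which can be taken radial. It is proportional to $e^{-U}$, where $U=|\cdot|^\alpha*\mu$, and $\En(\mu)=2d/\alpha$.

(ii) Let $K$ be the covariance operator of $Y=\sqrt2(B_\alpha-\int B_\alpha\,d\mu)$ on $L^2_0(\mu)=\{\psi\in L^2(\mu):\int\psi\,d\mu=0\}$, that is,
\[
\langle\psi,K\psi\rangle=-\iint|s-t|^\alpha\psi(s)\psi(t)\mu(ds)\mu(dt).
\]
The largest eigenvalue of $K$ is $1$, and its eigenspace is spanned by $\partial_1U,\dots,\partial_dU$.
\end{sat}

The trace of $K$ equals $\En(\mu)$, so its eigenvalues $1=\kappa_1=\dots=\kappa_d>\kappa_{d+1}\ge\dots\geq0$ are summable. The constant in our results is
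\begin{equation}\label{eq:G}
\GG_{\alpha,d}=\Bigl(\frac{J}{2\pi}\Bigr)^{d/2}\prod_{n>d}(1-\kappa_n)^{-1/2}\in(0,\infty),\qquad J=\int(\partial_1U)^2d\mu .
\end{equation}
Finally, with $\|\cdot\|_X$ the norm of the reproducing kernel Hilbert space of $X$, let
\[
m(u)=\inf\Bigl\{\|h\|_X:\int_Te^{h(t)}dt\ge e^u\Bigr\}.
\]

\section{Asymptotics of the tail probability}

We begin with the stationary field. For large $u$, let $\theta=\theta(u)\sim u/\sigma^2$ be the largest root of
\begin{equation}\label{eq:theta}
\sigma^2\theta=u+\frac d\alpha\log(a\theta)+\Lambda_*+\frac d\alpha .
\end{equation}

\begin{theo}\label{Thm1}
If $X$ satisfies \eqref{eq:r}, then as $u\to\infty$
\begin{equation}\label{eq:main}
\pk{\II>e^u}=\GG_{\alpha,d}\,|T|\,a^{d/\alpha}\Bigl(\frac u{\sigma^2}\Bigr)^{\frac d\alpha+\frac d2}\Psi(m(u))\oo .
\end{equation}
Moreover, $m(u)^2/2=\sigma^2\theta^2/2-d\theta/\alpha+o(u)$.
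\end{theo}

\begin{remark}\label{rem:values}
The constant can be evaluated in two cases. If $\alpha=2$, then $\mu(s)=\pi^{-d/2}e^{-|s|^2}$ and $K$ has rank $d$. Hence $\Lambda_*=-\frac d2\log\pi$ and $\GG_{2,d}=\pi^{-d/2}$, which is the classical Pickands constant.

If $\alpha=d=1$, then $U''=2\mu$ gives $\mu(s)=\frac14\cosh^{-2}(s/2)$, $\Lambda_*=-1$ and $J=1/3$. The eigenfunctions of $K$ are the Legendre polynomials in $\tanh(s/2)$, with $\kappa_n=2/(n(n+1))$. Hence $\prod_{n\ge2}(1-\kappa_n)=1/3$ and $\GG_{1,1}=1/\sqrt{2\pi}$.
\end{remark}

A linear change of variables extends Theorem \ref{Thm1} to the local behaviour $|At|^\alpha$ with $A$ invertible. Other forms of anisotropy are not treated here.

One more term in \eqref{eq:r} makes the formula explicit. It also shows that the tail of $\II$, unlike that of the supremum, is not determined by $\sigma$, $a$ and $\alpha$.

\begin{korr}\label{Cor}
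Suppose in addition that $r(t)=\sigma^2-a|t|^\alpha+b|t|^{2\alpha}+o(|t|^{2\alpha})$ for some $b\in\R$, and let $M=\iint|s-t|^{2\alpha}\mu(ds)\mu(dt)$. Then as $u\to\infty$
\[
\pk{\II>e^u}=\frac{\GG_{\alpha,d}|T|a^{d/\alpha}}{\sqrt{2\pi}\,\sigma}\,\theta^{\frac d\alpha+\frac d2-1}\exp\Bigl(-\frac{\sigma^2\theta^2}2+\frac{d\theta}\alpha+\frac{bM}{2a^2}\Bigr)\oo .
\]
\end{korr}

The corollary covers the covariances $\sigma^2e^{-k|t|^\alpha}$ and $\sigma^2(1+|t|^\alpha)^{-k}$, $k>0$. For the Ornstein--Uhlenbeck process, with $d=1$ and $r(t)=\sigma^2e^{-k|t|}$, it gives
\[
\pk{\II>e^u}=\frac{|T|k\sigma}{2\pi}\sqrt\theta\,\exp\Bigl(-\frac{\sigma^2\theta^2}2+\theta+\frac{\pi^2}{6\sigma^2}\Bigr)\oo,\qquad \sigma^2\theta=u+\log(k\sigma^2\theta).
\]

We turn to the perpetuity. Put
\[
z_0=\frac{Hu}{c(1-H)},\qquad \vartheta=\frac{u+cz_0}{z_0^{2H}}=\frac{c^{2H}u^{1-2H}}{H^{2H}(1-H)^{1-2H}} .
\]

\begin{theo}\label{Thm2}
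(i) If $H<1/2$, then as $u\to\infty$
\[
\pk{\PP>e^u}=\frac{\GG_{2H,1}}c\sqrt{\frac H{(1-H)\vartheta}}\Bigl(\frac\vartheta2\Bigr)^{\frac1{2H}}\exp\Bigl(-\frac{\vartheta u}{2(1-H)}-\frac\vartheta{2H}\log\frac\vartheta2-\Lambda_*\vartheta\Bigr)\oo,
\]
where $\Lambda_*$ corresponds to $\alpha=2H$ and $d=1$.

(ii) If $H>1/2$, then $\pk{\PP>e^u}=\pk{\sup_{t\ge0}(B_{2H}(t)-ct)>u}\oo$ as $u\to\infty$.
\end{theo}

\begin{remark}
Part (ii) is a short consequence of \cite{DHJ} and \cite{HP}, and the latter paper gives the exact asymptotics of its right-hand side. The substance lies in part (i). Putting $H=1/2$ formally in (i) gives $\vartheta=2c$ and, by Remark \ref{rem:values}, formula \eqref{eq:duf} with $\Gamma(2c+1)$ replaced by its Stirling approximation.
\end{remark}

\section{Asymptotics of the location and shape of the peak}

We now describe how a large value arises. Given a scale $\ell>0$ and a function $f$ on a set $D\subset\R^d$ with $0<\int_De^f<\infty$, define the {\it center} $\cen\in\R^d$ of $f$ as the unique solution of
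\begin{equation}\label{eq:center}
\int_D\tanh\Bigl(\frac{t_i-\cen_i}\ell\Bigr)e^{f(t)}dt=0,\qquad i=1,\dots,d .
\end{equation}
This is a smoothed median. The {\it profile} of $f$ is the probability density proportional to $s\mapsto e^{f(\cen+\ell s)}1_D(\cen+\ell s)$.

\begin{theo}\label{Thm3}
(i) Let $f=X$, $D=T$ and $\ell=(a\theta)^{-1/\alpha}$, with $X$ satisfying \eqref{eq:r}. Conditionally on $\II>e^u$, as $u\to\infty$, the center converges in distribution to the uniform law on $T$.

(ii) Let $f(t)=B_{2H}(t)-ct$ with $H<1/2$, $D=[0,\infty)$ and $\ell=(\vartheta/2)^{-1/(2H)}$. Conditionally on $\PP>e^u$, as $u\to\infty$, the variable $(\cen-z_0)/\varsigma$ converges in distribution to the standard normal law, where $\varsigma=c^{-1}z_0^H\sqrt{H/(1-H)}$.

In both cases the $L^1$ distance between the profile and $\mu$ tends to zero in conditional probability.
\end{theo}

\section{Proofs}

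We first state the local result that replaces the Pickands lemma. Consider a sequence of numbers $\theta\to\infty$, here not necessarily given by \eqref{eq:theta}. All objects below may vary along this sequence. Let $V$ be a continuous centered Gaussian field on $Q_L=[-L,L]^d$, and let $x,q,\tau$ be real numbers. We impose three conditions.

\smallskip
{\bf C1}. $L\to\infty$, $L^\alpha\le\theta^{1/8}$, and $\theta\Var(V(s)-V(t))=2\gamma_\theta(s-t)$, where $\gamma_\theta(s)=|s|^\alpha\oo$ uniformly on $Q_{2L}$.

{\bf C2}. $\Var V(s)=\sigma_\theta^2+o(\theta^{-2})$ uniformly on $Q_L$, and $\liminf\sigma_\theta>0$.

{\bf C3}. $x=\theta\sigma_\theta^2-\Lambda_*-d/\alpha+o(\sigma_\theta)$, $q\sqrt\theta\to1$ and $\tau\theta\to0$.
\smallskip

For densities on $Q_L$, define $\En_\theta$ and $\Lambda_\theta$ as in Section 2, with $\gamma_\theta$ in place of $|\cdot|^\alpha$. By lower semicontinuity, $\Lambda_\theta$ attains its minimum $\Lambda^*_\theta$ over the even densities on $Q_L$. Fix a minimizer $\mu_\theta$. Put $G(\nu)=(\int\tanh(s_i)\,\nu(ds))_{i\le d}$.

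\begin{lem}\label{LemS}
Under {\bf C1}, the following hold for large $\theta$.

(i) On $Q_L$, the density $\mu_\theta$ is proportional to $e^{-\gamma_\theta*\mu_\theta}$, and $\eta e^{-C|s|^\alpha}\le\mu_\theta(s)\le Ce^{-\eta|s|^\alpha}$. Further, $\mu_\theta\to\mu$ in $L^1$ and $\Lambda_\theta^*\to\Lambda_*$.

(ii) There is $\eta_0\in(0,1)$ such that every density $\nu$ on $Q_L$ with $|G(\nu)|\le1/2$ satisfies
\begin{equation}\label{eq:stab}
\Lambda_\theta(\nu)-\Lambda_\theta^*\ge\eta_0\KL(\nu|\mu_\theta)-C|G(\nu)|^2 .
\end{equation}
\end{lem}

Let $\mathcal C(q,\tau)$ be the set of densities $\nu$ such that
\[
\int\tanh(s_i-q/2)\,\nu(ds)<\tau,\qquad\int\tanh(s_i+q/2)\,\nu(ds)>-\tau,\qquad i=1,\dots,d .
\]
For $\tau=0$ this says that the smoothed median of $\nu$ lies in $(-q/2,q/2)^d$.

\begin{theo}\label{ThmX}
Assume {\bf C1}--{\bf C3}, and let $\nu_V$ be the density on $Q_L$ proportional to $e^V$. Then
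\begin{equation}\label{eq:local}
\pk{\int_{Q_L}e^{V}>e^x,\ \nu_V\in\mathcal C(q,\tau)}=\frac{\GG_{\alpha,d}\,e^{-I}}{\sqrt{2\pi}\,\theta\sigma_\theta}\oo,\qquad I=\theta x-\frac{\theta^2\sigma_\theta^2}2+\theta\Lambda_\theta^* .
\end{equation}
Conditionally on this event, $\|\nu_V-\mu\|_{L^1}\to0$ in probability.
\end{theo}

Lemma \ref{LemS} and Theorem \ref{ThmX} are proved in the Appendix. In the rest of this section
\[
L=(\log u)^{3/\alpha},\qquad\lambda=\log^2u,\qquad Q(z)=z+\ell Q_L,
\]
and $q\to0$. For a function $f$ on $Q(z)$, let $\nu_z$ be the density on $Q_L$ proportional to $e^{f(z+\ell s)}$. We write $A_z(\tau)$ for the condition
\[
\int_{Q(z)}e^f>e^{u-\tau},\qquad\nu_z\in\mathcal C(q,\tau).
\]
We say that $f$ has a {\it single peak} on $D$ if $\int_{D\setminus\Delta}e^f\le u^{-3}e^u$ for some cube $\Delta$ of side $\ell L/4$. Distances in the next lemma are taken in the maximum norm.

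\begin{lem}\label{LemD}
Let $u$ be large, and let $f$ have a single peak on $D$, with cube $\Delta$ and center $\cen$. Let $Q(z)\subset D$.

(i) If $\int_De^f\ge e^u$, then $\cen$ is within distance $\ell$ of $\Delta$. If also $|\cen-z|_\infty\le q\ell/2$, then $\Delta\subset Q(z)$ and $A_z(u^{-2})$ holds.

(ii) If $A_z(-u^{-2})$ holds, then $\Delta\subset Q(z)$ and $|\cen-z|_\infty<q\ell/2$.
\end{lem}

\proofof{Lemma}{LemD}
Suppose a probability measure gives mass at least $1-u^{-3}$ to $\Delta$. The integral of $\tanh((t_i-y)/\ell)$ against it is then positive if $y$ lies at least $\ell$ to the left of the $i$th projection of $\Delta$, and negative if $y$ lies at least $\ell$ to the right. Apply this to $e^f$ normalized on $D$ in case (i), and normalized on $Q(z)$ in case (ii). We obtain the first claim of (i). In both cases $z$ is within $2\ell$ of $\Delta$, so $\Delta\subset Q(z)$.

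The two normalized densities therefore differ by at most $2u^{-3}$ in $L^1$. The remaining claims follow because the left side of \eqref{eq:center} is strictly decreasing in $\cen_i$. \QED

We shall use the Borell--TIS inequality: a bounded centered Gaussian field $Z$ satisfies $\pk{\sup Z>\EE\sup Z+y}\le\exp(-y^2/(2\sup\Var Z))$ for $y>0$. See \cite{Led} for this and the other Gaussian inequalities used below.

\proofof{Theorem}{Thm1}
Take $\theta$ from \eqref{eq:theta}, $\ell=(a\theta)^{-1/\alpha}$ and $q=\theta^{-1/2}$. The field $V(s)=X(z+\ell s)$ and the level $x=u-d\log\ell$ satisfy {\bf C1}--{\bf C3} with $\sigma_\theta=\sigma$. By \eqref{eq:theta}, the exponent in \eqref{eq:local} is
\begin{equation}\label{eq:I}
I=\frac{\sigma^2\theta^2}2-\frac{d\theta}\alpha+\theta(\Lambda_\theta^*-\Lambda_*)=\frac{u^2}{2\sigma^2}+O(u\log u).
\end{equation}
Changing $x$ by $\pm u^{-2}$ changes $I$ by $o(1)$. Hence, for $f=X$ and all $z$,
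\begin{equation}\label{eq:cell}
\pk{A_z(\pm u^{-2})}=\frac{\GG_{\alpha,d}\,e^{-I}}{\sqrt{2\pi}\,\theta\sigma}\oo .
\end{equation}

Next we exclude two distant peaks, for which it suffices to look at the supremum. Let $D$ be the closed unit neighbourhood of $T$. If $t,t'\in D$ and $|t-t'|_\infty\ge\ell L/4$, then \eqref{eq:r} gives
\begin{equation}\label{eq:two}
\Var\frac{X(t)+X(t')}2\le\sigma^2\Bigl(1-\eta\frac{\log^3u}u\Bigr).
\end{equation}
By the Borell--TIS inequality, the probability that $X$ exceeds $u-\lambda$ at both points of some such pair is at most
\[
\exp\Bigl(-\frac{(u-\lambda-C)^2}{2\sigma^2}\Bigl(1+\eta\frac{\log^3u}u\Bigr)\Bigr)\le\exp(-I-\eta u\log^3u).
\]
This is negligible with respect to \eqref{eq:cell}, even after multiplication by any power of $u$. Outside this event $X$ has a single peak on $D$, since $|D|e^{-\lambda}\le u^{-3}$.

Let $z$ run over the grid $q\ell\mathbb Z^d$, and suppose that $X$ has a single peak. If $\II>e^u$, then $\Delta$ meets $T$. By Lemma \ref{LemD}(i), $A_z(u^{-2})$ holds for some $z$ within distance $\ell L$ of $T$. Conversely, each of the events $A_z(-u^{-2})$ with $Q(z)\subset T$ implies $\II>e^u$, and by Lemma \ref{LemD}(ii) at most one of them occurs. Since $|\partial T|=0$, both families of grid points have cardinality $|T|(q\ell)^{-d}\oo$. Therefore
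\begin{equation}\label{eq:sum}
\pk{\II>e^u}=|T|\,a^{d/\alpha}\theta^{\frac d\alpha+\frac d2}\frac{\GG_{\alpha,d}\,e^{-I}}{\sqrt{2\pi}\,\theta\sigma}\oo .
\end{equation}

It remains to show that $m(u)^2/2=I+o(1)$. For a density $\nu$ on $Q_L$ put
\[
v(\nu)=\Var\int V\,d\nu=\sigma^2-\En_\theta(\nu)/\theta .
\]
Choose $z$ with $Q(z)\subset T$. Let $h$ be the multiple of $\Cov(X(\cdot),\int Vd\mu_\theta)$ for which $\int h(z+\ell s)\mu_\theta(ds)=x+\Ent(\mu_\theta)$. Jensen's inequality gives $\int_Te^h\ge e^u$. By Lemma \ref{LemS}(i) and \eqref{eq:theta}, $x+\Ent(\mu_\theta)-\theta v(\mu_\theta)\to0$. Hence
\[
\frac{m(u)^2}2\le\frac{(x+\Ent(\mu_\theta))^2}{2v(\mu_\theta)}=\theta(x+\Ent(\mu_\theta))-\frac{\theta^2v(\mu_\theta)}2+o(1)=I+o(1).
\]

Now let $\int_Te^h\ge e^u$ and $\|h\|_X^2/2\le I+1$. By \eqref{eq:I}, \eqref{eq:two} and the Cauchy--Schwarz inequality, $h$ cannot exceed $u-\lambda$ at two points of $D$ at distance $\ell L/4$ or more. So $h$ has a single peak. Apply Lemma \ref{LemD}(i) to $f=h$, with $z$ equal to its center. Then $\Delta\subset Q(z)$, so $|G(\nu_z)|\le Cu^{-3}$, and \eqref{eq:stab} yields $\Lambda_\theta(\nu_z)\ge\Lambda_\theta^*-Cu^{-6}$. Consequently
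\[
x-u^{-2}\le\int h(z+\ell s)\nu_z(ds)-\Ent(\nu_z)\le\frac{\|h\|_X^2}{2\theta}+\frac{\theta v(\nu_z)}2-\Ent(\nu_z)=\frac{\|h\|_X^2}{2\theta}+\frac{\theta\sigma^2}2-\Lambda_\theta(\nu_z),
\]
that is, $\|h\|_X^2/2\ge I-o(1)$. Thus $m(u)^2/2=I+o(1)$ and $m(u)\sim\theta\sigma$. Both claims now follow from \eqref{eq:sum}, \eqref{eq:I} and $\Lambda^*_\theta\to\Lambda_*$. \QED

\proofof{Corollary}{Cor}
Here $\gamma_\theta(s)=|s|^\alpha-(b+o(1))|s|^{2\alpha}/(a^2\theta)$ uniformly on $Q_{2L}$. By Lemma \ref{LemS}(i),
\[
\Lambda_\theta^*=\Lambda(\mu_\theta)-\frac{bM+o(1)}{2a^2\theta}\ge\Lambda_*-\frac{bM+o(1)}{2a^2\theta}.
\]
For the reverse inequality, evaluate $\Lambda_\theta$ at the normalized restriction of $\mu$ to $Q_L$. The restriction changes $\Lambda$ by $O(e^{-\eta L^\alpha})=o(1/\theta)$. Insert the result into \eqref{eq:I} and \eqref{eq:sum}. \QED

\proofof{Theorem}{Thm2}
Write $f(t)=B_{2H}(t)-ct$ and $\phi(z)=(u+cz)/z^H$. The function $\phi$ decreases on $(0,z_0]$ and increases afterwards, and $\phi(z_0)^2=\vartheta u/(1-H)$. Self-similarity and the Borell--TIS inequality give
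\begin{equation}\label{eq:far}
\pk{\int_{u^2}^\infty e^f>1}\le\pk{\sup_{t\ge u^2}\frac{B_{2H}(t)}t>\frac c2}\le\exp(-\eta u^{4(1-H)}),
\end{equation}
which is negligible in both parts.

(i) Let $\alpha=2H<1$, $\ell=(\vartheta/2)^{-1/\alpha}$ and $q=\vartheta^{-1/2}$. Since $\alpha<1$, we have $\ell L=o(1/\vartheta)$. For $|z-z_0|\le2u^{3/4}$ put
\[
V(s)=B_{2H}(z+\ell s),\qquad\theta=\theta_z=\frac{u+cz}{z^\alpha},\qquad\sigma_\theta^2=z^\alpha,\qquad x=u+cz-\log\ell .
\]
Then $\theta_z/\vartheta=1+O(|z-z_0|/u)$ and $\gamma_\theta(s)=(\theta_z/\vartheta)|s|^\alpha$. Further, $\Var V(s)=z^\alpha+O(\ell L/\vartheta)$ and $x-\theta\sigma_\theta^2=O(\log u)=o(\sigma_\theta)$. Thus {\bf C1}--{\bf C3} hold for any choice of $z=z(u)$.

The difference between $f(z+\ell s)$ and $V(s)-cz$ is at most $c\ell L$, so it can be absorbed by changing $x$ and $\tau$ by $o(1/\vartheta)$. By dilation and truncation of $\mu$,
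\[
\Lambda^*_\theta=\Lambda_*+\alpha^{-1}\log(\theta_z/\vartheta)+O(e^{-\eta L^\alpha}).
\]
Theorem \ref{ThmX} therefore gives, uniformly in $z$,
\[
\pk{A_z(\pm u^{-2})}=\frac{\GG_{\alpha,1}\oo}{\sqrt{2\pi}\,\vartheta z_0^H}\exp\Bigl(-\frac{\phi(z)^2}2-\omega(\theta_z)\Bigr),\qquad\omega(\theta)=\theta\Lambda_*+\frac\theta\alpha\log\frac\theta2 .
\]
Write $z=z_0+\varsigma y$, with $\varsigma$ as in Theorem \ref{Thm3}. Uniformly in our range,
\[
\phi(z)^2=\phi(z_0)^2+y^2\oo,\qquad\omega(\theta_z)=\omega(\vartheta)+O(|y|u^{-H}\log u).
\]
Since $u^{3/4}/\varsigma\to\infty$, summation over $z\in q\ell\mathbb Z$ with $|z-z_0|\le2u^{3/4}$ gives
\begin{equation}\label{eq:sum2}
\sum_z\pk{A_z(\pm u^{-2})}=\frac{\GG_{\alpha,1}\,\varsigma}{q\ell\,\vartheta z_0^H}\exp\Bigl(-\frac{\phi(z_0)^2}2-\omega(\vartheta)\Bigr)\oo .
\end{equation}
This is the expression in the theorem.

We now exclude other configurations. For an integer $j\geq1$, the Borell--TIS inequality bounds the probability that $f>u-\lambda$ somewhere in $[j-1,j]$ by
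\[
\exp\bigl(-\tfrac12(1-2\lambda/u)^2\phi(j)^2\bigr).
\]
If $|j-z_0|\ge u^{3/4}-1$, then $\phi(j)^2\ge(1+\eta u^{-1/2})\phi(z_0)^2$.

Next let $t\in[j-1,j]$ and $t'\in[j'-1,j']$, with $j,j'\le2z_0$ and $|t-t'|\ge\ell L/4$. Put $k=(j+j')/2$. By concavity of $t^\alpha$,
\[
\Var\frac{B_{2H}(t)+B_{2H}(t')}2\le k^\alpha-\frac14|t-t'|^\alpha\le k^\alpha\Bigl(1-\eta\frac{\log^3u}u\Bigr).
\]
So the probability that $f>u-\lambda$ at both points of some such pair is at most
\[
\exp\bigl(-\tfrac12(1-2\lambda/u)^2(1+\eta u^{-1}\log^3u)\phi(k)^2\bigr).
\]

Sum these bounds over $j\le u^2+1$ and over $j,j'\le 2z_0$, respectively, and use \eqref{eq:far}. Outside an event of probability at most $\exp(-\phi(z_0)^2/2-\eta\vartheta\log^3u)$, the function $f$ has a single peak on $[0,\infty)$, with $\Delta$ meeting $[z_0-u^{3/4},z_0+u^{3/4}]$. The exceptional probability is negligible with respect to \eqref{eq:sum2}, even after multiplication by any power of $u$. Lemma \ref{LemD} now shows, as in the proof of \eqref{eq:sum}, that $\pk{\PP>e^u}$ is asymptotic to \eqref{eq:sum2}.

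(ii) Let $p(u)=\pk{\sup_{t\ge0}f(t)>u}$. By \cite{HP}, $p(u)\sim c_1u^{c_2}\exp(-c_3u^{2-2H})$ for some constants with $c_1,c_3>0$. Since $H>1/2$, this implies $p(u-3\log u)\sim p(u)$. Together with \eqref{eq:far} and $\int_0^{u^2}e^f\le u^2e^{\sup f}$, this gives the upper bound.

For the lower bound, note that $\log\PP\ge\sup_{t\ge0}\inf_{s\in[t,t+1]}f(s)$. By \cite[Corollary 3.3 and Remark 3.4]{DHJ}, for $H>1/2$ the right-hand side exceeds $u$ with probability $p(u)\oo$. \QED

\proofof{Theorem}{Thm3}
Consider the events $A_z(-u^{-2})$ used for the lower bounds above, each intersected with the event that $f$ has a single peak. They are disjoint, they are contained in the conditioning event, and they carry a fraction $1-o(1)$ of its probability.

On the event indexed by $z$, Lemma \ref{LemD}(ii) gives $|\cen-z|_\infty<q\ell/2$. It also shows that the profile is within $2u^{-3}$ in $L^1$ of a translate of $\nu_z$ by at most $q/2$ in each coordinate. The claim on the profile thus follows from the last assertion of Theorem \ref{ThmX}. The limit laws of $\cen$ follow from the weights of these events. The weights are asymptotically equal in case (i), and asymptotically proportional to $e^{-y^2/2}$ in case (ii). \QED

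\section{Appendix}

We prove Proposition \ref{Prop}, Lemma \ref{LemS} and Theorem \ref{ThmX}, in this order. Throughout, fix $\beta\in(\alpha/2,\alpha)$.

For $\alpha\ge1$, the uniqueness in Proposition \ref{Prop} follows from McCann's displacement convexity \cite{McC}, but this argument fails for $\alpha<1$. We use Jensen's inequality along the monotone transport map, a device from the theory of Keller--Segel equations \cite{BCC,CCH}. The Perron--Frobenius argument for non-radial perturbations is standard; see, e.g., \cite{FLS}. The proof of \eqref{eq:stab} follows the compactness scheme of Bianchi and Egnell \cite{BE}.

For $d\ge2$, let $W(v_1,v_2)$ be the average of $|s-t|^\alpha$ over the spheres $|s|^d=v_1$ and $|t|^d=v_2$.

\begin{lem}\label{LemW}
For $d\ge2$, the function $W$ is $C^1$ on $(0,\infty)^2$ and has positive partial derivatives. Moreover, $\log W$ is a convex function of $(\log v_1,\log v_2)$.
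\end{lem}

\proofof{Lemma}{LemW}
We have $W=v_2^{\alpha/d}w((v_1/v_2)^{1/d})$, where $w(\rho)$ is the average of $|\rho e-e_1|^\alpha$ over unit vectors $e$. The function $w$ is $C^1$ on $(0,\infty)$, because $|e-e_1|^{\alpha-1}$ is integrable on the sphere. Put $y(\rho)=\rho w'(\rho)/w(\rho)$. We must show that $y$ is increasing, with values in $(0,\alpha)$. Since $w(\rho)=\rho^\alpha w(1/\rho)$, we have $y(\rho)+y(1/\rho)=\alpha$. It therefore suffices to prove that $y'>0$ on $(0,1)$.

On this interval $\rho^2-\rho\,e\cdot e_1\le\frac12|\rho e-e_1|^2$, so $y\le\alpha/2$. The classical formula $w(\rho)={}_2F_1(-\frac\alpha2,1-\frac{d+\alpha}2;\frac d2;\rho^2)$ shows that $y(0)=0$ and that $y'>0$ to the right of $0$. The hypergeometric equation becomes
\[
(1-\rho^2)\rho y'=\rho^2(\alpha-y)(\alpha+d-2-y)-y(y+d-2).
\]
At a first zero of $y'$ in $(0,1)$, differentiation would give $(1-\rho^2)y''=2(\alpha-y)(\alpha+d-2-y)>0$. This is impossible. \QED

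\proofof{Proposition}{Prop}
{\it Step 1: existence.} For any $\nu$ there is $t_0$ with $\int|s-t_0|^\alpha\nu(ds)\le\En(\nu)$. The relative entropy of $\nu$ with respect to the density proportional to $e^{-|s-t_0|^\alpha/8}$ is non-negative, so
\begin{equation}\label{eq:coer}
\Ent(\nu)\ge-\En(\nu)/8-C .
\end{equation}
Hence a minimizing sequence has, after translations, bounded moments of order $\alpha$. Along such sequences both $\En$ and $\Ent$ are weakly lower semicontinuous. For $\Ent$, compare with the relative entropy with respect to $e^{-|s|^\beta}$. Thus every weak limit point is a minimizer.

{\it Step 2: the Euler--Lagrange equation.} Let $\mu$ be any minimizer, and let $\hat\mu$ be the density proportional to $e^{-U}$. For a signed measure $\rho$ of total mass zero, put $\|\rho\|_*^2=-\iint|s-t|^\alpha\rho(ds)\rho(dt)=2\Var\int B_\alpha\,d\rho$. Expanding $\En$ around $\mu$ gives
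\begin{equation}\label{eq:id}
\Lambda(\nu)-\Lambda(\mu)=\KL(\nu|\hat\mu)-\KL(\mu|\hat\mu)-\tfrac12\|\nu-\mu\|_*^2 .
\end{equation}
The choice $\nu=\hat\mu$ shows that $\mu=\hat\mu$. Since $\eta|s|^\alpha-C\le U(s)\le C|s|^\alpha+C$, the density $\mu$ is positive, bounded and rapidly decreasing. The gradient of $|\cdot|^\alpha$ is locally integrable, so $U$ and $\mu$ are $C^1$. Differentiating $U=|\cdot|^\alpha*\mu$ yields $K\partial_iU=\partial_iU$, and stationarity under dilations yields $\En(\mu)=2d/\alpha$.

For bounded $\psi\in L_0^2(\mu)$, \eqref{eq:id} gives
\begin{equation}\label{eq:second}
\Lambda((1+\varepsilon\psi)\mu)-\Lambda(\mu)=\tfrac12\varepsilon^2\langle\psi,(1-K)\psi\rangle+O(\varepsilon^3),
\end{equation}
so $K\le1$.

Finally, write $|s|^\alpha$ as the sum of $1-e^{-|s|^\alpha}$ and a non-decreasing function of $|s|$. Apply the strict Riesz rearrangement inequality \cite[Theorem 3.9]{LL} to the kernel $e^{-|s|^\alpha}$. Apply the ordinary one \cite[Theorem 3.7]{LL} to truncations of the remainder. Since rearrangement preserves $\Ent$, every minimizer is radial about some point. From now on this point is $0$.

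{\it Step 3: uniqueness.} Let $\nu$ be a positive continuous density with $\Lambda(\nu)<\infty$, radial if $d\ge2$. For $d\ge2$ we use the variable $v=|s|^d$. For $d=1$ we use $v=s$ and set $W(v_1,v_2)=|v_1-v_2|^\alpha$. Let $p$ be the density of $v$ under $\mu$. Let $S$ be the increasing $C^1$ map that sends the law of $v$ under $\mu$ to its law under $\nu$. Then $\log S'\in L^1(p)$ and
\[
\Ent(\nu)-\Ent(\mu)=-\int p\log S' .
\]
Put $\Theta=\log\bigl(W(Sv_1,Sv_2)/W(v_1,v_2)\bigr)$. We claim that
\begin{equation}\label{eq:claim}
\frac12\iint W\Theta\,p(dv_1)p(dv_2)\ge\int p\log S' .
\end{equation}

If $d\ge2$, Lemma \ref{LemW} and Jensen's inequality give
\[
W\Theta\ge\sum_{i=1,2}v_i\,\partial_iW\log\frac{Sv_i}{v_i}\ge\sum_{i=1,2}\partial_iW\int_0^{v_i}\log S' .
\]
By Step 2, $p(v_1)\int\partial_1W(v_1,v_2)p(dv_2)=-p'(v_1)$. So \eqref{eq:claim} follows from Fubini's theorem.

If $d=1$ and $v_1<v_2$, Jensen's inequality gives $W\Theta\ge\alpha(v_2-v_1)^{\alpha-1}\int_{v_1}^{v_2}\log S'$. By antisymmetry and Step 2,
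\[
\iint_{v_1<v<v_2}\alpha(v_2-v_1)^{\alpha-1}p(dv_1)p(dv_2)=\int_v^\infty U'p=p(v),
\]
and \eqref{eq:claim} follows again.

From \eqref{eq:claim} we obtain
\begin{equation}\label{eq:star}
\Lambda(\nu)-\Lambda(\mu)\ge\frac12\iint W\,(e^\Theta-1-\Theta)\,p(dv_1)p(dv_2).
\end{equation}
If $\nu$ is another radial minimizer, then $\Theta\equiv0$. For $d\ge2$, taking $v_1=v_2$ shows that $S$ is the identity. For $d=1$, $S$ is a translation, and hence the identity since both densities are even. This proves (i).

{\it Step 4: non-degeneracy.} Let $\psi\in L^2_0(\mu)$ be bounded and continuous, and radial if $d\ge2$. For $\nu=(1+\varepsilon\psi)\mu$ we have $S(v)=v+\varepsilon\zeta(v)+o(\varepsilon)$, where $\zeta(v)=-p(v)^{-1}\int_{v'<v}\psi\,p(dv')$. By \eqref{eq:second}, \eqref{eq:star} and Fatou's lemma,
\[
\langle\psi,(1-K)\psi\rangle\ge\frac12\iint\frac{(\zeta(v_1)\partial_1W+\zeta(v_2)\partial_2W)^2}W\,p(dv_1)p(dv_2).
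\]
Convergence of $\psi$ in $L^2(\mu)$ implies pointwise convergence of $\zeta$. By Fatou's lemma again, the inequality extends to all $\psi\in L_0^2(\mu)$, radial if $d\ge2$.

If $K\psi=\psi$, the integrand vanishes. For $d=1$ this makes $\zeta$ constant, so $\psi$ is a multiple of $U'$, which proves (ii). For $d\ge2$, the choice $v_1=v_2$ gives $\zeta=0$. So there is no radial eigenfunction with eigenvalue $1$.

It remains to consider $d\ge2$ and an arbitrary $\psi$ with $K\psi=\psi$, orthogonal to all $\partial_iU$. Let $e$ be a unit vector, $s\mapsto\bar s$ the reflection in $e^\perp$, and $\psi_e$ the odd part of $\psi$ under it. On odd functions, $K$ acts as the operator on $\{s\cdot e>0\}$ with the strictly positive kernel $|s-\bar t|^\alpha-|s-t|^\alpha$. Since $K\le1$, a non-zero odd eigenfunction with eigenvalue $1$ has a constant strict sign on this half-space. Both $\psi_e$ and $\partial_eU\neq0$ are odd solutions of $K\psi=\psi$, and they are orthogonal. Hence $\psi_e=0$. As $e$ is arbitrary, $\psi$ is radial, and so $\psi=0$. \QED

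\proofof{Lemma}{LemS}
By \eqref{eq:coer} and {\bf C1}, $\Lambda_\theta(\nu)\ge\En(\nu)/4-C$. Moreover,
\begin{equation}\label{eq:mom}
\int|s|^\alpha\nu(ds)\le C(1+\En(\nu))\qquad\text{if }|G(\nu)|\le1/2 .
\end{equation}
Indeed, with $t_0$ as in Step 1 above, nine tenths of the mass of $\nu$ lie within distance $(10\En(\nu))^{1/\alpha}$ of $t_0$. If a coordinate of $t_0$ exceeded this distance by $2$ in modulus, we would have $|G(\nu)|\ge0.9\tanh2-0.1>1/2$.

The only translate of $\mu$ on which $G$ vanishes is $\mu$ itself. Step 1 and Proposition \ref{Prop}(i) therefore give the following fact.

\smallskip
$(*)$ If $G(\nu_\theta)\to0$ and $\limsup\Lambda_\theta(\nu_\theta)\le\Lambda_*$, then $\nu_\theta\to\mu$ weakly, with bounded moments of order $\alpha$, and $\Lambda_\theta(\nu_\theta)\to\Lambda_*$.
\smallskip

(i) Testing $\Lambda_\theta$ with the normalized restriction of $\mu$ to $Q_L$ shows that $(*)$ applies to $\mu_\theta$. The identity \eqref{eq:id} holds for $\Lambda_\theta$, with
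\[
\|\rho\|_\theta^2=\theta\Var\int V\,d\rho=\iint\bigl(\gamma_\theta(s)+\gamma_\theta(t)-\gamma_\theta(s-t)\bigr)\rho(ds)\rho(dt)
\]
in place of $\|\rho\|_*^2$. The density proportional to $e^{-\gamma_\theta*\mu_\theta}$ on $Q_L$ is even, so it equals $\mu_\theta$ as in Step 2. The moment bound gives $\eta|s|^\alpha-C\le\gamma_\theta*\mu_\theta\le C|s|^\alpha+C$, and hence the bounds on $\mu_\theta$. Then $\gamma_\theta*\mu_\theta\to U$ pointwise, and $\mu_\theta\to\mu$ in $L^1$ by dominated convergence.

We record three consequences. First,
\begin{equation}\label{eq:id2}
\Lambda_\theta(\nu)-\Lambda_\theta^*=\KL(\nu|\mu_\theta)-\tfrac12\|\nu-\mu_\theta\|_\theta^2 .
\end{equation}
Second, put $\|f\|_\beta=\sup_{Q_L}|f(s)|/(1+|s|^\beta)$. Since $\beta<\alpha$, Taylor's formula gives, uniformly for $\|f\|_\beta\le1$,
\begin{equation}\label{eq:taylor}
R(f):=\log\int e^fd\mu_\theta-\int f\,d\mu_\theta=\tfrac12\Var_{\mu_\theta}(f)+O(\|f\|_\beta^3).
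\end{equation}
Third, the Gibbs variational principle states that
\begin{equation}\label{eq:DV}
\int f\,d(\nu-\mu_\theta)\le\KL(\nu|\mu_\theta)+R(f),
\end{equation}
with equality if $\nu$ is proportional to $e^f\mu_\theta$.

(ii) Suppose the claim fails. Then there are $\theta=\theta_n\to\infty$ and $\nu_n$ with $|G(\nu_n)|\le1/2$ such that, with $\delta_n^2=\KL(\nu_n|\mu_\theta)\in(0,\infty)$,
\begin{equation}\label{eq:contra}
\Lambda_\theta(\nu_n)-\Lambda_\theta^*+n|G(\nu_n)|^2<\delta_n^2/n .
\end{equation}
By (i) and \eqref{eq:mom}, $\delta_n^2\le\Ent(\nu_n)+C\En(\nu_n)+C\le C\Lambda_\theta(\nu_n)+C$. Together with \eqref{eq:contra}, this shows that $\delta_n$ is bounded. Hence $(*)$ applies to $\nu_n$.

The kernel in the definition of $\|\cdot\|_\theta$ is a covariance. It is bounded by $C|s|^{\alpha/2}|t|^{\alpha/2}$ and converges locally uniformly. So $\|\rho_n\|_\theta\to\|\rho\|_*$ whenever measures $\rho_n$ of mass zero converge weakly to $\rho$ and $\int(1+|s|^\beta)\,d|\rho_n|$ is bounded. In particular $\|\nu_n-\mu_\theta\|_\theta\to0$, and $\delta_n\to0$ by \eqref{eq:id2}.

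Now put $\rho_n=(\nu_n-\mu_\theta)/\delta_n$. Applying \eqref{eq:DV} and \eqref{eq:taylor} to $\delta_nf$ gives
\[
\int f\,d\rho_n\le1+\tfrac12\Var_{\mu_\theta}(f)+o(1),
\]
uniformly for bounded $\|f\|_\beta$. The choice $f=(1+|s|^\beta)\operatorname{sgn}\rho_n$ shows that $\int(1+|s|^\beta)\,d|\rho_n|$ is bounded. Along a subsequence, $\rho_n$ thus converges weakly to some $\rho$, and $\int f\,d\rho\le1+\frac12\Var_\mu(f)$ for all bounded continuous $f$. Hence $\rho=\psi\mu$, with $\psi\in L_0^2(\mu)$ and $\int\psi^2d\mu\le2$.

By \eqref{eq:id2}, the inequality \eqref{eq:contra} reads
\[
\tfrac12\|\rho_n\|_\theta^2>1-1/n+n|G(\rho_n)|^2 .
\]
In the limit, $\langle\psi,K\psi\rangle\ge2$ and $G(\psi\mu)=0$. By Proposition \ref{Prop}(ii), $\psi=\sum_ib_i\partial_iU$ with some $b_i\neq0$. But integration by parts gives
\begin{equation}\label{eq:gauge}
G\Bigl(\sum_ib_i\,\partial_iU\,\mu\Bigr)=k_0\,(b_1,\dots,b_d),\qquad k_0=\int\cosh^{-2}(s_1)\,\mu(ds)>0 .
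\end{equation}
This is a contradiction. \QED

\proofof{Theorem}{ThmX}
{\it Step 1: conditioning.} Put
\[
\xi=\int V\,d\mu_\theta,\qquad v=\Var\xi,\qquad g(s)=\frac{\Cov(V(s),\xi)}v,\qquad Y_\theta=\sqrt\theta\,(V-\xi g).
\]
The field $Y_\theta$ is independent of $\xi$, and $\int Y_\theta\,d\mu_\theta=0$. By {\bf C1}, {\bf C2} and Lemma \ref{LemS}(i), uniformly on $Q_L$,
\begin{equation}\label{eq:g}
\theta v=\theta\sigma_\theta^2-\En_\theta(\mu_\theta)+o(1/\theta),\qquad\theta v\,(g-1)=\log\mu_\theta-\Ent(\mu_\theta)+o(1/\theta).
\end{equation}
Let $\xi_0=x+\Ent(\mu_\theta)$. Since $\En_\theta(\mu_\theta)\to2d/\alpha$, condition {\bf C3} gives $\xi_0-\theta v=o(\sqrt v)$. Consequently
\[
\frac{\xi_0}{\theta v}\to1,\qquad\frac{\xi_0^2}{2v}=\theta\xi_0-\frac{\theta^2v}2+o(1)=I+o(1).
\]

Define $f=V-\xi-\log\mu_\theta+\Ent(\mu_\theta)$. Then $\int f\,d\mu_\theta=0$, the density $\nu_V$ is proportional to $e^f\mu_\theta$, and
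\[
\log\int_{Q_L}e^V=\xi-\Ent(\mu_\theta)+R(f).
\]
Given $\xi=\xi_0+y/\theta$, we have $f=f_y:=\theta^{-1/2}Y_\theta+k_y$ with a deterministic function $k_y$. By \eqref{eq:g} and $|\log\mu_\theta|\le CL^\alpha\le C\theta^{1/8}$,
\begin{equation}\label{eq:k}
\|k_y\|_\infty\le C\theta^{-7/8}(1+|y|/\theta).
\end{equation}
Let $\nu^y$ be the density proportional to $e^{f_y}\mu_\theta$. The probability in \eqref{eq:local} equals
\begin{equation}\label{eq:int}
\frac{e^{-\xi_0^2/(2v)}}{\theta\sqrt{2\pi v}}\int_\R\exp\Bigl(-\frac{\xi_0\,y}{\theta v}-\frac{y^2}{2\theta^2v}\Bigr)P_\theta(y)\,dy,
\end{equation}
where
\[
P_\theta(y)=\pk{\theta R(f_y)>-y,\ \nu^y\in\mathcal C(q,\tau)}.
\]
Since $v\sim\sigma_\theta^2$, it suffices to show that the integral in \eqref{eq:int} tends to $\GG_{\alpha,d}$.

{\it Step 2: the limit of the integrand.} Conditioning reduces variances, so for every $\rho$ of mass zero
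\begin{equation}\label{eq:varY}
\Var\int Y_\theta\,d\rho\le\|\rho\|_\theta^2 .
\end{equation}
In particular, $\Var(Y_\theta(s)-Y_\theta(t))\le4|s-t|^\alpha$. The Sudakov--Fernique inequality and the self-similarity of $B_\alpha$ give $\EE\sup_{|s|\le2^j}|Y_\theta(s)-Y_\theta(0)|\le C2^{j\alpha/2}$. As $\beta>\alpha/2$ and $\int Y_\theta\,d\mu_\theta=0$, it follows that
\begin{equation}\label{eq:tight}
\EE\|Y_\theta\|_\beta\le C .
\end{equation}
The covariance of $Y_\theta$ is that of $\sqrt\theta(V-\xi)$ minus $\theta v(g(s)-1)(g(t)-1)$, and the last term tends to zero by \eqref{eq:g}. Hence $Y_\theta$ converges in distribution, locally uniformly, to the field $Y$ of Proposition \ref{Prop}.

Fix $y$. By \eqref{eq:taylor}, \eqref{eq:k} and \eqref{eq:tight}, up to errors that tend to zero in probability,
\[
\theta R(f_y)=\frac12\int Y_\theta^2\,d\mu_\theta,\qquad\sqrt\theta\int\tanh(s_i\mp q/2)\,\nu^y(ds)=\int\tanh(s_i)Y_\theta\,d\mu_\theta\mp\frac{k_0}2 .
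\]
Therefore
\[
P_\theta(y)\to\pk{\tfrac12\textstyle\int Y^2d\mu>-y,\ |G(Y\mu)|_\infty\le k_0/2}.
\]
Also $\|\nu^y-\mu\|_{L^1}\to0$ in probability.

{\it Step 3: domination.} For $y\ge0$ we use $P_\theta(y)\le1$. We show that there is $p>1$ such that, for large $\theta$,
\begin{equation}\label{eq:dom}
P_\theta(y)\le Ce^{-p|y|},\qquad y<0 .
\end{equation}

First let $y<-\theta^{5/4}$. Then $\|k_y\|_\infty\le|y|/(2\theta)$. Since $R(f_y)\le\sup f_y$, the event in $P_\theta(y)$ implies $\sup Y_\theta>|y|/(2\sqrt\theta)$. The expected supremum and the variance of $Y_\theta$ are $O(\theta^{1/8})$. The Borell--TIS inequality gives $P_\theta(y)\le\exp(-\eta y^2\theta^{-9/8})\le\exp(-\eta\theta^{1/8}|y|)$, which suffices.

Now let $-\theta^{5/4}\le y<0$, so that $\|k_y\|_\infty\le\theta^{-1/2}$. By \eqref{eq:tight} we have $\pk{\|Y_\theta\|_\beta\le C}\ge1/2$. Borell's isoperimetric inequality then implies the following for each $\varrho\ge0$. With probability at least $1-\Psi(\varrho)$ we can write $Y_\theta=Y^0+h$, where $\|Y^0\|_\beta\le C$ and $h$ has norm at most $\varrho$ in the reproducing kernel Hilbert space of $Y_\theta$.

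Suppose this holds and $\nu=\nu^y\in\mathcal C(q,\tau)$. Then $|G(\nu)|\le C\theta^{-1/2}$. Write $\mathcal K=\KL(\nu|\mu_\theta)$. By \eqref{eq:stab} and \eqref{eq:id2},
\[
\tfrac12\|\nu-\mu_\theta\|_\theta^2\le(1-\eta_0)\mathcal K+C/\theta .
\]
Put $p=(1-\eta_0/2)/(1-\eta_0)>1$. By \eqref{eq:varY},
\[
\theta^{-1/2}\int h\,d(\nu-\mu_\theta)\le\theta^{-1/2}\varrho\,\|\nu-\mu_\theta\|_\theta\le\frac{\varrho^2}{2p\theta}+\Bigl(1-\frac{\eta_0}2\Bigr)\mathcal K+\frac C\theta .
\]
Let $f^0=\theta^{-1/2}Y^0+k_y$. Applying \eqref{eq:DV} and \eqref{eq:taylor} to $2f^0/\eta_0$ gives
\[
\int f^0\,d(\nu-\mu_\theta)\le\frac{\eta_0}2\mathcal K+\frac C\theta .
\]
Add the last two bounds and use the equality $R(f_y)=\int f_y\,d(\nu-\mu_\theta)-\mathcal K$. The terms with $\mathcal K$ cancel, leaving
\[
\theta R(f_y)\le\frac{\varrho^2}{2p}+C .
\]
For $|y|>C$, the choice $\varrho^2=2p(|y|-C)$ now yields $P_\theta(y)\le\Psi(\varrho)$. This proves \eqref{eq:dom}.

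{\it Step 4: the constant.} By dominated convergence, the integral in \eqref{eq:int} tends to
\[
\EE\Bigl[\exp\Bigl(\frac12\int Y^2d\mu\Bigr);\ |G(Y\mu)|_\infty\le k_0/2\Bigr].
\]
By Proposition \ref{Prop}(ii), $Y=J^{-1/2}\sum_{i\le d}N_i\,\partial_iU+Y'$. Here the $N_i$ are independent standard normal variables, and $Y'$ is independent of them and orthogonal to the $\partial_iU$.

Given $Y'$, \eqref{eq:gauge} shows that the constraint confines $(N_1,\dots,N_d)$ to a cube of side $\sqrt J$. The weight $\exp(\frac12\sum_iN_i^2)$ cancels the exponential in the normal density, so integration over this cube gives $(J/2\pi)^{d/2}$. Finally,
\[
\EE\exp\Bigl(\frac12\int(Y')^2d\mu\Bigr)=\prod_{n>d}(1-\kappa_n)^{-1/2}.
\]
The limit is thus $\GG_{\alpha,d}$, which proves \eqref{eq:local}.

For $\varepsilon>0$, add the requirement $\|\nu^y-\mu\|_{L^1}>\varepsilon$ to the event in $P_\theta(y)$. By Step 2 and the same domination, the integral in \eqref{eq:int} then tends to zero. This proves the last assertion. \QED

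\end{document}
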